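# Multiphoton Rabi frequency of a strongly driven three-level system with nearly degenerate excited states and arbitrary dipole ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-photon resonance of a three-level $\Gamma$-type system is solved in the limit of large $N$, without expanding in either of the two dipole couplings. We prove that the population follows a Rabi law at all times and that a tuned pulse inverts it up to an error $O(N^{-2})$. The Rabi frequency is found with its exact exponent and prefactor, in terms of one action integral and one gamma function. The accepted Bessel-function formula is a limiting case. If $r=|\mu_{12}/\mu_{23}|$ and $Nr^2$ is bounded, that formula is asymptotically correct if and only if $Nr^2\ln N\to0$. For a small fixed $r$ it is too large by a factor exponential in $N$. Applied to the 5-photon resonance of the three-level hydrogen model, the new formula lengthens the inverting pulse by about 11%.

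## I. Introduction

A transition that needs many photons is slow, and its rate is sensitive to every level through which it passes. Two-level atoms were treated nonperturbatively by Zaretskii and Krainov [1] and by Duvall *et al.* [2]. Gibson [3] found that the excitation is much faster when the upper level is strongly coupled to a nearly degenerate partner of opposite parity. For this $\Gamma$-type system he obtained the $N$-photon coupling

$$a_N^{B}=N\omega_0\,r\,J_N(M_R/\omega_0),\qquad r=|\mu_{12}/\mu_{23}|, \tag{1}$$

where $\omega_0$ is the laser frequency, $\mu_{jk}$ are the dipole matrix elements and $M_R$ is the Rabi frequency inside the excited pair. Berent and Parzyński [4] combined Eq. (1) with the averaging method of Avetissian *et al.* [5]. They added Stark shifts and a small splitting of the pair, and predicted complete inversion in hydrogen and in a molecular ion. They also noticed that their analytic and numerical oscillation periods differ, and suggested imperfect tuning as the cause. Later treatments of related systems [6,7] likewise expand in a weak coupling. Hagelstein and Chaudhary [8] allowed two strong couplings between three well separated levels, but estimated the splittings by first-order degenerate perturbation theory. To our knowledge, no asymptotically exact Rabi frequency is known for the $\Gamma$ system in a strong field, and the range of validity of Eq. (1) there has not been determined.

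In the present paper we settle both questions for large $N$. The main results are the Rabi frequency (27), the population law (29) and the correction (31) to Eq. (1). They are derived without any rotating wave approximation, and the first two also cover fields with $M_R$ larger than the excitation energy. We use the Floquet representation [9] and the familiar picture of a multiphoton transition as tunneling [10]. The tunneling is treated by the discrete WKB method [11], with an error estimate of the Liouville–Green type [12] that we prove below. The special feature of the $\Gamma$ system is that its hopping amplitude changes sign inside the barrier. This produces the gamma function in the result.

## II. Theory

### A. The model

We use the model of Ref. [4] and set $\hbar=\omega_0=1$. Write $\nu=\omega_{21}$, $\eta=\omega_{32}$ and $\nu'=\nu+\eta$. Let $\Omega>0$ and $M>0$ be the Rabi frequencies of the 1–2 and 2–3 couplings, with signs absorbed into the basis. Then

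$$H(t)=\begin{pmatrix}0&-\Omega\cos t&0\\-\Omega\cos t&\nu&-M\cos t\\0&-M\cos t&\nu'\end{pmatrix}. \tag{2}$$

Besides $r=\Omega/M$, we shall use

$$W=\sqrt{\Omega^2+M^2},\qquad s=\Omega/W,\qquad \zeta=W/\nu,\qquad \sigma=s^2\nu'.$$

Let $E_g(t)$ be the lowest eigenvalue of $H(t)$, $\varphi(t)$ its real normalized eigenvector with $\varphi_1>0$, and $\varepsilon_g$ the cycle average of $E_g$. The detuning between the cycle-averaged levels (compare Ref. [8]) is

$$\delta=\tfrac12(\nu+\nu')-\tfrac32\varepsilon_g-N. \tag{3}$$

We consider any sequence of parameters with the following properties.

1. The integer $N$, even or odd, tends to infinity, and $\delta\to0$.
2. The splitting $\eta$ is bounded.
3. The point $(s,\zeta)$ stays in a compact subset of the region $0\le s<1$, $\zeta>0$ with the ray $s=0$, $\zeta\ge1$ removed.

Thus every fixed dipole ratio and every fixed field strength $\zeta$ is allowed. For $\zeta<1$ the dipole ratio may also tend to zero at any rate. On the excluded ray the ground level crosses an excited one. Constants in our estimates depend only on the compact set and on the bound for $\eta$, and $c$ denotes a small positive constant. We write $A\asymp B$ when $A/B$ lies between two positive constants, and $A\simeq B$ when $A/B\to1$. In particular $N\asymp\nu$.

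The characteristic polynomial of $H(t)$ is $\lambda(\nu-\lambda)(\nu'-\lambda)-W^2(\lambda-\sigma)\cos^2t$. The instantaneous levels therefore solve $F(\lambda)=\cos^2t$, where

$$F(\lambda)=\frac{\lambda(\nu-\lambda)(\nu'-\lambda)}{W^2(\lambda-\sigma)}. \tag{4}$$

Let $E_1,E_2,E_3$ be the levels at the peak of the field. The signs of the polynomial at $0,\sigma,\nu,\nu'$ give $E_1<0<\sigma<E_2<\nu,\nu'<E_3$. Compactness and the identity $\det H=-\sigma W^2\cos^2t$ give

$$E_2-\sigma\asymp\nu-E_2\asymp E_3-\nu\asymp\nu,\qquad -E_g(t)\asymp\sigma\cos^2t. \tag{5}$$

We call the interval $0<\lambda<E_2$, which no level enters, the barrier. The result will be expressed through two numbers,

$$S=\int_0^{E_2}\kappa\,d\lambda,\quad\text{where}\quad\cosh2\kappa=|2F(\lambda)-1|,\quad\kappa\ge0, \tag{6}$$

$$\gamma=\tfrac12(\sigma-\varepsilon_g)\asymp\sigma. \tag{7}$$

Floquet solutions are $e^{-i\varepsilon t}\Phi(t)$, where $\Phi$ is an eigenvector of $K=H(t)-i\partial_t$. Parity allows us to impose $\Phi(t+\pi)=\Pi\Phi(t)$ with $\Pi=\mathrm{diag}(1,-1,1)$. If $U(t)$ is the propagator, $e^{-i\pi\varepsilon}$ is then an eigenvalue of $\Pi U(\pi)$. So the spectrum of $K$ has period 2, with three eigenvalues per period. The norm of $\Phi$ is its root mean square over a cycle.

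In the expansion of $\Phi$ in $e^{-imt}$, states 1 and 3 have amplitudes $x_m,z_m$ on even sites $m$, and state 2 has amplitudes $y_m$ on odd sites. Put $\lambda_m=\varepsilon+m$ and $u_m=(\Omega x_m+Mz_m)/2$. The eigenvalue equation reads

$$\begin{aligned}
\lambda_mx_m&=-\tfrac12\Omega\,(y_{m-1}+y_{m+1}),\\
(\nu'-\lambda_m)z_m&=\tfrac12M(y_{m-1}+y_{m+1}),\\
(\nu-\lambda_m)y_m&=u_{m-1}+u_{m+1}.
\end{aligned} \tag{8}$$

Inside the barrier we eliminate $x$ and $z$. This gives $u_m=h_m(y_{m-1}+y_{m+1})$ and, for odd $j$,

$$h_{j+1}y_{j+2}+h_{j-1}y_{j-2}=(p_j-h_{j+1}-h_{j-1})\,y_j, \tag{9}$$

where a subscript $m$ means evaluation at $\lambda_m$, and

$$p=\nu-\lambda,\qquad h=\frac{M^2}{4(\nu'-\lambda)}-\frac{\Omega^2}{4\lambda}=\frac{p}{4F}.$$

The two terms of $h$ describe steps through states 3 and 1. They cancel at $\lambda=\sigma$. In the barrier we also define

$$D=\sqrt{p(p-4h)}>0,\qquad Z=\tfrac12(p-2h+D)>0,\qquad \xi=h/Z. \tag{10}$$

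These satisfy $D=Z(1-\xi^2)$, $F=(1+\xi)^2/4\xi$ and $|\xi|=e^{-2\kappa}$.

### B. States on the two sides of the barrier

The ground level is isolated by a gap $\asymp\nu$, and $\varphi=|1\rangle$ for $s=0$. Hence $\varphi-|1\rangle$ and all its time derivatives are $O(s)$. Direct substitution shows that

$$\tilde L(t)=\big[\varphi+i(H-E_g)^{-1}\dot\varphi\big]\,e^{-i\int_0^t(E_g-\varepsilon_g)} \tag{11}$$

satisfies $(K-\varepsilon_g)\tilde L=O(s/\nu)$. The second term in the bracket is itself $O(s/\nu)$.

For the excited pair, first set $\eta=0$. On the upper two-dimensional eigenspace, $H-\nu$ equals $\cos t$ times a smooth matrix whose eigenvalues differ by $\asymp\nu$. Indeed, these eigenvalues are $\pm M$ at $\cos t=0$, and elsewhere $\nu$ lies strictly between the two levels. The levels therefore cross transversally and have smooth real eigenvectors $\chi(t)$ and $\Pi\chi(t+\pi)$. We take $\chi(0)$ to belong to the middle level.

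Now restore $\eta$, keep $\chi$, and put $E_u(t)=\langle\chi|H|\chi\rangle$. Then $E_u(0)=E_2+O(1/\nu)$. The trace of $H$ shows that the average $\varepsilon_u$ of $E_u$ obeys $\varepsilon_u-N=\varepsilon_g+\delta+O(1/\nu)$.

In the moving eigenbasis of the $\eta=0$ problem, the off-diagonal couplings are smooth and bounded. After the diagonal phases are removed, they oscillate on the scale $1/\nu$ with only nondegenerate stationary points, so their primitives are $O(\nu^{-1/2})$. One integration by parts in the integral equation for the propagator gives

$$U(t)\chi(0)=\chi(t)\,e^{-i\int_0^tE_u}+O(\nu^{-1/2}),\qquad0\le t\le2\pi.$$

Consequently there is a constant vector $\chi^{(1)}=O(\nu^{-1/2})$ for which

$$\Theta(t)=e^{i(\varepsilon_u-N)t}U(t)\big[\chi(0)+t\chi^{(1)}\big]=\chi(t)\,e^{-iNt-i\int_0^t(E_u-\varepsilon_u)}+O(\nu^{-1/2}) \tag{12}$$

is periodic. The function $\tilde R(t)=[\Theta(t)+\Pi\Theta(t+\pi)]/\sqrt2$ has the required parity, and $(K-\varepsilon_g-\delta)\tilde R=O(\nu^{-1/2})$.

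The vectors $\tilde L,\tilde R$ are orthonormal up to $O(\nu^{-1/2})$, so $K$ has two eigenvalues at $\varepsilon_g+o(1)$. Replacing $N$ by $N+1$ in Eq. (12) gives a third at $\varepsilon_g-1+o(1)$. These exhaust one period of the spectrum. Let $\mathcal P$ be the plane spanned by the first two eigenvectors.

Choose an odd site $m_0$ with $\lambda_*=\varepsilon_g+m_0=(\sigma+E_2)/2+O(1)$. Deleting it splits $K$ into a left part $K_L$ and a right part $K_R$. For $|\varepsilon-\varepsilon_g|\le1$ and $|j-m_0|\le c\nu$ we have $h>0$ and $p-4h\asymp\nu$. Equation (9) then implies

$$|y_j|\le(1-c)\max(|y_{j-2}|,|y_{j+2}|).$$

This holds for eigenvectors of $K$, and for those of $K_L\oplus K_R$ with $y_{m_0}=0$. By iteration, all these normalized vectors are $O(e^{-c\nu})$ near $m_0$. An eigenvector of either operator is thus an approximate eigenvector of the other, with exponentially small residual. It follows that $K_L\oplus K_R$ has exactly two eigenvalues in $|\varepsilon-\varepsilon_g|\le\frac12$, and that their eigenvectors span $\mathcal P$ up to an exponentially small error.

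The plane $\mathcal P$ is within $O(\nu^{-1/2})$ of the span of $\tilde L$ and $\tilde R$. Since $E_g\le0$, repeated integration by parts bounds the Fourier coefficients of $\tilde L$ at $m\ge m_0-1$ by $O(s\lambda_m^{-k})$ for every $k$. Since $E_u\ge E_2-O(1)$, the part of $\tilde R$ on $m\le m_0$ is likewise $O(\nu^{-1/2})$. So one eigenvector, $L$, belongs to $K_L$, and the other, $R$, belongs to $K_R$. Moreover, the truncation of $\tilde L$ is an approximate eigenvector of $K_L$ with residual $O(s/\nu)$. We take $L,R$ normalized, with real Fourier coefficients. Up to constant phases,

$$L=\tilde L+O(s/\nu),\qquad\varepsilon_L=\varepsilon_g+O(s/\nu), \tag{13}$$

$$R=\tilde R+O(\nu^{-1/2}),\qquad\varepsilon_R=\varepsilon_g+\delta+O(\nu^{-1/2}). \tag{14}$$

### C. Exact reduction to two states

Let $v_L$ be the value of $u_{m_0-1}$ for $L$, and $v_R$ the value of $u_{m_0+1}$ for $R$. Both are exponentially small. By Eq. (8),

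$$KL=\varepsilon_LL-v_L|m_0\rangle,\qquad KR=\varepsilon_RR-v_R|m_0\rangle.$$

Let $Q$ project onto the complement of $L$ and $R$. Then $K$ differs from $\mathrm{diag}(\varepsilon_L,\varepsilon_R)\oplus QKQ$ only by the couplings $v_L,v_R$. In particular, $QKQ$ has no spectrum in $|\varepsilon-\varepsilon_g|\le\frac12$.

Regard $v_L$ and $v_R$ as independent parameters. For an isolated group of eigenvalues, the canonical unitary block diagonalization is analytic in a bounded perturbation, with a radius fixed by the gap [13]. It gives an orthonormal basis $\hat L,\hat R$ of $\mathcal P$, exponentially close to $L,R$, in which $K$ is a real symmetric matrix. The diagonal elements are exponentially close to $\varepsilon_L,\varepsilon_R$. The off-diagonal element is odd in $v_L$ and in $v_R$ separately, as is seen by reversing the sign of $L$ or $R$. Its second-order term therefore determines its modulus $a_N$ in the form

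$$a_N=|v_Lv_R|\,\Big|\tfrac12G(\varepsilon_L)+\tfrac12G(\varepsilon_R)+O(v_L^2+v_R^2)\Big|,$$

where $G(\varepsilon)=\langle m_0|(QKQ-\varepsilon)^{-1}|m_0\rangle$.

To find $G$, replace every $\lambda_m$ in Eq. (8) by $\lambda_{m_0}$. These frozen equations, with a unit source at $m_0$, have a solution $\Psi$ with $y_j=\xi_{m_0}^{|j-m_0|/2}/D_{m_0}$. It decays geometrically and has size $O(1/\nu)$, since $D_{m_0}\asymp\nu$. Restoring $\lambda_m$ gives

$$(QKQ-\varepsilon)Q\Psi=|m_0\rangle+O(1/\nu).$$

Hence the vector $(QKQ-\varepsilon)^{-1}|m_0\rangle$ is $O(1/\nu)$. Its scalar product with the last equation gives $G=1/D_{m_0}+O(\nu^{-2})$. Denoting the difference of the diagonal elements by $\delta_N$, we have

$$a_N=\frac{|v_Lv_R|}{D(\lambda_*)}\,[1+o(1)],\qquad\delta_N=\delta+O(\nu^{-1/2}). \tag{15}$$

It remains to find the two exponentially small numbers $v_L$ and $v_R$.

### D. Passage through the barrier

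Fix a large number $X$. For $L$, choose an odd site $n$ with $\lambda_n\asymp X(1+\sigma)^{1/3}$. For $R$, choose it with $E_2-\lambda_n\asymp X\nu^{1/3}$. We shall show that in both cases

$$v=y_n\sqrt{D_nD_{m_0}}\;\prod_m\xi_m\;[1+O(1/X)], \tag{16}$$

where the product runs over the even sites between $n$ and $m_0$. We give the argument for $L$. The argument for $R$ is its mirror image.

Put $\ell=\min(\lambda,E_2-\lambda)$. By Eqs. (4), (5) and (10),

$$D^2=\frac{(\nu-\lambda)(\lambda-E_1)(E_2-\lambda)(E_3-\lambda)}{\lambda(\nu'-\lambda)}\asymp\nu\Big(1+\frac\sigma\lambda\Big)(E_2-\lambda).$$

Each linear factor is at least $\ell$, so $D^{(k)}=O(D/\ell^k)$. Also $Z\ge\max(p/4,|h|,D)$, so each of the two terms of $h$ is $O(Z)$. Therefore $h^{(k)}$ and $Z^{(k)}$ are $O(Z/\ell^k)$. Finally, $Z\le p-2h=O(\nu+\nu\sigma/\lambda)$. Summing between $n$ and $m_0$ gives, for either choice of $n$,

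$$\sum_j\frac{Z_j}{D_j\ell_j^2}=O\bigg(\sum_j\frac1{\ell_j^2}\sqrt{\frac{\nu(1+\sigma/\lambda_j)}{E_2-\lambda_j}}\bigg)=O(1/X). \tag{17}$$

The sequence $f_j=D_j^{-1/2}\prod_{j<m<m_0}\xi_m$ solves Eq. (9) with $p_j$ replaced by $p_j+\rho_j$, where

$$\rho_j=Z_{j+1}\sqrt{\frac{D_j}{D_{j+2}}}+(Z-D)_{j-1}\sqrt{\frac{D_j}{D_{j-2}}}-(2Z-D)_j+h_{j+1}+h_{j-1}-2h_j.$$

Expand about $\lambda_j$. The terms without derivatives cancel. The first-order terms are

$$Z'-ZD'/D-(Z'-D')+(Z-D)D'/D=0.$$

Thus $\rho_j=O(Z_j/\ell_j^2)$.

Define $Y_j=D_jf_jy_j$ and $C_m=h_m(y_{m-1}f_{m+1}-y_{m+1}f_{m-1})$. The following identities are exact, even if some $\xi_m$ vanishes:

$$Y_{m-1}=\xi_m^2Y_{m+1}+\frac{\sqrt{D_{m-1}D_{m+1}}}{Z_m}\,C_m,\qquad C_{j+1}-C_{j-1}=\frac{\rho_j}{D_j}\,Y_j. \tag{18}$$

The coefficient of $C_m$ is $(1-\xi_m^2)[1+O(1/X)]$, and $Y_{m_0}=0$. So $Y_j$ is a combination of the $C_m$ with nonnegative weights. Their sum telescopes to $(1-\prod_{j<m<m_0}\xi_m^2)[1+O(1/X)]$. In particular $|Y_j|\le2\max|C_m|$.

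The second identity and Eq. (17) now give $C_m=C_{m_0-1}[1+O(1/X)]$ for all $m$. For $j=n$ the product of the $\xi_m^2$ is exponentially small, so $Y_n=C_{m_0-1}[1+O(1/X)]$. Since $C_{m_0-1}=v_LD_{m_0}^{-1/2}$, this proves Eq. (16).

The function $\ln|\xi|-\ln|\lambda-\sigma|=\ln[W^2/4\lambda(\nu'-\lambda)Z]$ has second derivative $O(\ell^{-2})$. If $\lambda-\sigma\ge c\ell$ on the whole range, so does $\ln|\xi|$, and the midpoint rule gives

$$\prod_m|\xi_m|=\exp\Big(-\Big|\int_{\lambda_n}^{\lambda_*}\kappa\,d\lambda\Big|\Big)\,[1+O(1/X)]. \tag{19}$$

Suppose instead that $\sigma$ lies inside the range, at a diverging distance from both ends. Then the factors $|\lambda_m-\sigma|=2|m/2-\gamma'|$, with $\gamma'=(\sigma-\varepsilon_L)/2=\gamma+o(1)$, must be multiplied exactly:

$$\prod_{k=k_1}^{k_2}|k-\gamma'|=\frac{|\sin\pi\gamma'|}{\pi}\,\Gamma(k_2+1-\gamma')\,\Gamma(\gamma'+1-k_1).$$

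Stirling's formula $\Gamma(x+\frac12)\simeq\sqrt{2\pi}\,(x/e)^x$ then yields

$$\prod_m|\xi_m|=\exp\Big(-\int_{\lambda_n}^{\lambda_*}\kappa\,d\lambda\Big)\,\big[2|\sin\pi\gamma|+O(1/X)\big]. \tag{20}$$

Below we let $\nu\to\infty$ first and $X\to\infty$ afterwards. Because $v_L$ and $v_R$ do not depend on $X$, the errors $O(1/X)$ become $o(1)$.

### E. The edge of the excited pair

We need the Airy limit of stationary phase [14]. Let $\beta\to\infty$, and let $g(t)$ and $k(t)/\beta$ be bounded together with their derivatives. Assume that $k=\beta t^2+O(\beta t^4)$ and $k\asymp\beta t^2$ on a fixed interval around zero. For $d=X\beta^{1/3}+O(1)$, the integral over that interval obeys

$$\Big|\frac1{2\pi}\int g\,e^{\pm i\int_0^t(d+k)}dt\Big|=
\begin{cases}\beta^{-1/3}\big[\,|g(0)\mathrm{Ai}(X)|+o(1)\big],\\[2pt]
\beta^{-2/3}\big[\,|g'(0)\mathrm{Ai}'(X)|+o(1)\big]&\text{if }g(0)=0.\end{cases} \tag{21}$$

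This follows by scaling $t$ with $\beta^{-1/3}$ and integrating by parts outside a large scaled interval. For large $X$, the functions $\mathrm{Ai}$ and $-\mathrm{Ai}'$ behave as $X^{\mp1/4}e^{-2X^{3/2}/3}/2\sqrt\pi$.

For $\eta=0$, the Hellmann–Feynman theorem and the second row of Eq. (2) give

$$-\frac{dE_u}{d\cos t}=\frac{2\chi_2^2\,(\nu-E_u)}{\cos t}\asymp\nu.$$

A bounded $\eta$ adds only $O(1)$. So $k=E_u(t)-E_u(0)$ meets the above conditions on $[-\pi,\pi]$, with $\beta\simeq(\nu-E_2)\chi_2(0)^2\asymp\nu$. Take $E_2-\lambda_n=X\beta^{1/3}+O(1)$. The errors in Eqs. (12) and (14) are $o(\beta^{-1/3})$, and hence

$$|y_n|\simeq\sqrt2\,|\chi_2(0)|\,\beta^{-1/3}\mathrm{Ai}(X).$$

Near $E_2$ we have $F=\cos^2t$ on the level and $F=\cosh^2\kappa$ in the barrier. Comparing the two gives $\kappa\simeq\sqrt{(E_2-\lambda)/\beta}$, and Eq. (10) gives $D\simeq(\nu-E_2)\kappa$. Thus $\int_{\lambda_n}^{E_2}\kappa\,d\lambda\to\frac23X^{3/2}$ and $D_ny_n^2\to2\sqrt X\,\mathrm{Ai}(X)^2$. Equations (16) and (19) now give

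$$|v_R|=\sqrt{\frac{D(\lambda_*)}{2\pi}}\;\exp\Big(-\int_{\lambda_*}^{E_2}\kappa\,d\lambda\Big)\,[1+o(1)]. \tag{22}$$

At the other edge two regimes occur. By passing to subsequences, it suffices to treat $\sigma\to\infty$ and convergent $\sigma$.

### F. The ground-state edge for a strong lower coupling ($\sigma\to\infty$)

For odd $n$, Eqs. (11) and (13) give

$$y_n=\frac1\pi\int_0^\pi\varphi_2(t)\,e^{i\int_0^t(\varepsilon_g+n-E_g)}dt+O(s/\nu). \tag{23}$$

Near $t=\pi/2$ we have $\varphi_2\simeq(\Omega/\nu)\cos t$ and $E_g\simeq-\beta\cos^2t$, where now $\beta=\Omega^2/\nu\asymp\sigma$. Take $\lambda_n=X\beta^{1/3}+O(1)$ and apply the second line of Eq. (21) about this point, with $g=\varphi_2/s$. Since $s/\nu=o(s\beta^{-2/3})$,

$$|y_n|\simeq2\,(\Omega/\nu)\,\beta^{-2/3}|\mathrm{Ai}'(X)|.$$

For $\lambda\ll\sigma$ we have $\sinh^2\kappa=-F\simeq\lambda/\beta$ and $D\simeq\nu/\kappa$. Hence $\int_0^{\lambda_n}\kappa\,d\lambda\to\frac23X^{3/2}$ and $D_ny_n^2\to4\,\mathrm{Ai}'(X)^2/\sqrt X$. The zero of $h$ lies between $n$ and $m_0$, so Eq. (20) applies:

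$$|v_L|=\sqrt{D(\lambda_*)}\;\exp\Big(-\int_0^{\lambda_*}\kappa\,d\lambda\Big)\Big[\frac{2}{\sqrt\pi}|\sin\pi\gamma|+o(1)\Big]. \tag{24}$$

### G. The ground-state edge for a weak lower coupling ($\sigma$ bounded)

Now $s\to0$, and we may assume that $\zeta$ converges to a point of $(0,1)$. Put

$$\cosh\kappa_0=1/\zeta,\qquad q=e^{-2\kappa_0},\qquad T=\sqrt{1-\zeta^2}=\frac{1-q}{1+q}.$$

Equation (4) and the first row of Eq. (2) give, with relative errors $O(1/\nu)$,

$$E_g\simeq-\frac{\sigma\zeta^2\cos^2t}{1-\zeta^2\cos^2t},\qquad\varphi_2\simeq\frac{s\zeta\cos t}{1-\zeta^2\cos^2t},\qquad\gamma\simeq\frac{\sigma}{2T}.$$

With $w=e^{-2it}$ we have $1-\zeta^2\cos^2t=(1-qw)(1-q/w)/(1+q)^2$. In the limit, therefore, $E_g-\varepsilon_g=-4\gamma\sum_{k\ge1}q^k\cos2kt$, and the exponential in Eq. (11) is $[(1-qw)/(1-q/w)]^\gamma$.

For fixed $n=2j+1$, it follows that $y_n/s$ tends to the coefficient of $w^j$ in

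$$\sqrt q\,(1+q)(1+1/w)(1-qw)^{\gamma-1}(1-q/w)^{-\gamma-1}.$$

For large $j\asymp X$ this coefficient is governed by the point $w=1/q$ (Darboux's method [14]). It equals

$$T^{-1}q^{j+1/2}\,[(1-q^2)j]^{-\gamma}\,\big[1/\Gamma(1-\gamma)+O(1/j)\big].$$

Also $D_n=\nu T[1+O(1/j)]$, so that $s\sqrt{D_n}=T\sqrt{2\gamma}\,[1+O(1/j)]$.

Next we calculate the action near this edge. For $\lambda\ll\nu$, replacing $F$ by $\lambda/[\zeta^2(\lambda-\sigma)]$ changes $\kappa$ by $O((1+\lambda)/\nu)$. After this replacement,

$$\lambda-\sigma=\frac{2\gamma(1-q^2)\,\xi}{(q-\xi)(1-q\xi)},\qquad-1\le\xi<q.$$

Integration by parts gives $\int_0^\lambda\kappa\,d\lambda=(\lambda-\sigma)\kappa+\gamma\ln[(1-q\xi)/(q-\xi)]$. For a large upper limit $\Lambda$ we have $q-\xi\simeq2\gamma q/\Lambda$ and $\kappa-\kappa_0\simeq\gamma/\Lambda$. Hence

$$\int_0^\Lambda\kappa\,d\lambda=(\Lambda-\varepsilon_g)\kappa_0+\gamma\ln\frac{e(1-q^2)\Lambda}{2\gamma}+O\Big(\frac1\Lambda+\frac{\Lambda^2}\nu\Big). \tag{25}$$

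We set $\Lambda=\lambda_n=\varepsilon_g+2j+1+o(1)$ and combine these formulas with Eqs. (16) and (19). The dependence on $j$ cancels:

$$|v_L|=\sqrt{D(\lambda_*)}\;\exp\Big(-\int_0^{\lambda_*}\kappa\,d\lambda\Big)\sqrt{2\gamma}\,\Big[\frac{(e/\gamma)^\gamma}{|\Gamma(1-\gamma)|}+o(1)\Big]. \tag{26}$$

### H. The Rabi frequency and the population dynamics

By the reflection and Stirling formulas, the leading term of Eq. (26) turns into that of Eq. (24) as $\gamma\to\infty$. One expression thus covers both regimes. Inserting it and Eq. (22) into Eq. (15), and restoring $\omega_0$, we obtain under assumptions 1–3

$$\boxed{\;a_N=\omega_0\,e^{-S}\left[\sqrt{\frac\gamma\pi}\;\frac{(e/\gamma)^\gamma}{|\Gamma(1-\gamma)|}+o(1)\min(1,\sqrt\gamma)\right]\;} \tag{27}$$

with $S$ and $\gamma$ given by Eqs. (6) and (7). The relative error tends to zero whenever $\gamma$ stays away from the positive integers. For any fixed dipole ratio, $\gamma\asymp N$, and Eq. (27) becomes

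$$a_N=\frac{\sqrt2}{\pi}\,\omega_0\,e^{-S}\big[\,|\sin\pi\gamma|+o(1)\big]. \tag{28}$$

We now show that $a_N$ governs the true evolution. The plane $\mathcal P$ is invariant under $K$. So $\alpha_L(t)\hat L(t)+\alpha_R(t)\hat R(t)$ solves the Schrödinger equation exactly when $(\alpha_L,\alpha_R)$ evolves with the constant matrix of Sec. II C.

The vectors $\hat L(t),\hat R(t)$ are orthonormal at every instant. To see this, take the two Floquet eigenvectors in $\mathcal P$. Each has constant length. Their scalar product is periodic, has zero mean, and is proportional to $e^{i\Delta\varepsilon t}$ with $|\Delta\varepsilon|<1$. It therefore vanishes.

Next, any periodic $f$ satisfies $\sup_t|f|\le\|f\|+2\pi\|(K-\varepsilon_g)f\|$, because $H$ is Hermitian. Applied to $\hat L-\tilde L$, this shows that $\hat L(t)$ equals $\varphi(t)$ up to a phase and an error $O(1/N)$. Hence the solution with $\psi(t_0)=\varphi(t_0)$ obeys

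$$|\langle\varphi(t)|\psi(t)\rangle|=\Big[1-\frac{a_N^2}{A_N^2}\sin^2A_N(t-t_0)\Big]^{1/2}+O(1/N), \tag{29}$$

where $A_N=\sqrt{a_N^2+\delta_N^2/4}$, and the bracket is 1 if $A_N=0$. The error is uniform for all $t$.

Let $\omega_0$ vary while the atom and the field amplitude are held fixed. Then $\delta+N$ is proportional to $\nu$, and $\delta_N$ is continuous when $m_0$ is kept fixed. By Eq. (15), $\delta_N$ changes sign. An exact resonance $\delta_N=0$ therefore exists, at

$$N\omega_0=\tfrac12(\omega_{21}+\omega_{31})-\tfrac32\varepsilon_g+O(\omega_0N^{-1/2}), \tag{30}$$

with $\varepsilon_g$ in physical units.

At a zero of the field, $\varphi=|1\rangle$. Consider a resonant pulse that starts at such a zero $t_0$ and ends at the zero nearest to $t_0+\pi/2a_N$. This requires only $a_N\ne0$, which Eq. (27) guarantees when $\gamma$ stays away from the positive integers. Since $a_N$ is exponentially small, Eq. (29) shows that **the pulse leaves a population $O(N^{-2})$ in the ground state**. By the ordinary adiabatic theorem, smooth ramps lasting a fixed number of cycles do not change this estimate.

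### I. Relation to the Bessel formula ($Nr^2$ bounded)

We return to the regime of Sec. II G. There we may put $T=\sqrt{1-M^2/N^2}$ and $\gamma=Nr^2/2T$, with errors $O(1/N)$. Define

$$S_0(x)=x\,\mathrm{arccosh}(x/M)-\sqrt{x^2-M^2}.$$

Debye's formula $J_N(M)\simeq e^{-S_0(N)}/\sqrt{2\pi NT}$ [14] gives $a_N^B\simeq\sqrt{\gamma/\pi}\,e^{-S_0(N)}$. So we need $S-S_0(N)$.

Split the integral (6) at $\Lambda=\nu^{1/4}$ and use Eq. (25) below $\Lambda$. Above $\Lambda$, with $\bar\nu=(\nu+\nu')/2$,

$$\cosh\kappa=\frac{\bar\nu-\lambda}{M}\Big[1+\frac\sigma2\Big(\frac1\lambda-\frac1\nu\Big)+O(\lambda^{-2})\Big].$$

The leading term contributes $S_0(\bar\nu)-\Lambda\kappa_0+o(1)$. The correction may be taken to first order. Away from $E_2$ the remainder is $O(\lambda^{-2})$, and the inverse square root singularity at $E_2$ is uniformly integrable in $\lambda/\nu$. With $\lambda=\bar\nu-M\cosh\kappa$ and $\bar\zeta=M/\bar\nu$, the correction is

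$$\frac\sigma2\int_0^{\kappa_\Lambda}\Big[\frac1{1-\bar\zeta\cosh\kappa}-1-\bar\zeta\cosh\kappa\Big]d\kappa=\gamma\ln\frac{2\nu T\sinh\kappa_0}{\Lambda}-\frac\sigma2(\kappa_0+T)+o(1),$$

where $M\cosh\kappa_\Lambda=\bar\nu-\Lambda$. By Eq. (3), $S_0(\bar\nu)=S_0(N)+\frac32\varepsilon_g\kappa_0+o(1)$. Adding the pieces and using $\varepsilon_g=\sigma-2\gamma$, we find

$$S-S_0(N)=\gamma\ln\frac{eBN}{\gamma}+o(1),\qquad B=\frac{4T^3e^{-T^2}}{(1+T)^3}.$$

Equation (27) now takes the closed form

$$\boxed{\;a_N=a_N^B\,(BN)^{-\gamma}\left[\frac1{|\Gamma(1-\gamma)|}+o(1)\right],\qquad\gamma=\frac{Nr^2}{2T}.\;} \tag{31}$$

Thus $a_N/a_N^B\to1$ **if and only if** $Nr^2\ln N\to0$. The condition $a_N^B\ll\omega_0$ used in Ref. [4] is not sufficient. The splitting $\eta$ shifts the resonance but drops out of Eq. (31).

The same calculation applies to a small fixed $r$. For $\eta=\delta=0$, the quantities $S$, $S_0(N)$ and $N$ are all proportional to $\nu$ at fixed $s$ and $\zeta$. The derivation of $S-S_0(N)$ did not use that $N$ is an integer, so we may rescale to $\sigma=1$. This gives

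$$\frac{S-S_0(N)}{N}=\frac{r^2}{2T}\Big[\ln\frac{2eBT}{r^2}+o(1)\Big]\qquad(r\to0), \tag{32}$$

where the remainder depends only on $r$ and $M/N$. The right side is positive for every sufficiently small $r$. At such a fixed dipole ratio, Eq. (1) overestimates the Rabi frequency by a factor exponential in $N$.

## III. Applications

We first evaluate Eq. (31) for the two examples of Ref. [4]. Our error terms are asymptotic, so the values at these small $N$ are estimates and not proved bounds.

| System | $N$ | $M_R/\omega_0$ | $r$ | $T$ | $\gamma$ | $BN$ | $a_N/a_N^B$ |
|---|---|---|---|---|---|---|---|
| H ($1S,2P,2S$) | 5 | 1.5 | 0.248 | 0.954 | 0.162 | 0.94 | 0.90 |
| $A_2^{4+}$ | 9 | 4 | 0.166 | 0.896 | 0.138 | 1.70 | 0.84 |

For hydrogen, Eq. (1) gives $a_5^B=2.23\times10^{-3}\omega_0$, and Eq. (31) gives $a_5=2.01\times10^{-3}\omega_0$. A full population cycle then takes about 250 optical periods instead of 225. The inverting pulse lasts about 0.25 ps instead of 0.23 ps. This difference is present at exact resonance, so it gives a source of the period mismatch noted in Ref. [4] that is independent of tuning.

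The hydrogen value can be checked by hand from Eq. (8). Take $\Omega=0.3725$, $\nu=4.975$ and $\varepsilon=-0.0157$, which follow from the parameters and Stark shifts of Ref. [4]. Fix the resonant amplitudes at $x_0=0$, $y_5=1$, and solve the other equations, keeping $y_{-3},\dots,y_9$. One finds

$$(y_{-1},y_1,y_3,y_7,y_9)\approx(0.0004,\ 0.0205,\ 0.446,\ 0.452,\ 0.023).$$

The whole vector has norm 1.950. The corresponding vector with $x_0=1$, $y_5=0$ has norm 1.002. Their normalized coupling is $\frac12\Omega(y_{-1}+y_1)/(1.950\times1.002)\approx2.0\times10^{-3}$, within about 1% of Eq. (31).

Equation (28) also covers fields with $M_R>\omega_{21}$. Equation (1) loses its exponential smallness once $M_R>N\omega_0$, whereas the true $a_N$ stays exponentially small in $N$ for every fixed $r>0$. For $s\to0$ at fixed $\zeta>1$, the barrier shrinks to $0<\lambda<\sigma\zeta^2/(\zeta^2-1)$. Integrating in $\xi$ as in Sec. II G gives

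$$S\simeq2\sigma\int_{-1}^1\frac{d\xi}{\zeta^2(1+\xi)^2-4\xi}=\frac{\pi\sigma}{2\sqrt{\zeta^2-1}}.$$

This is the Landau–Zener exponent for the transition amplitude at the avoided crossing of the ground level with the descending Stark level, which is a second check of the result.

Finally, the leading term of Eq. (27) vanishes at $\gamma=1,2,\dots$. The zero of the hopping amplitude then falls on a site of the chain, and the steps through states 1 and 3 cancel. Such suppressed resonances occur already for $M_R<N\omega_0$, where $J_N$ has no zeros.

## IV. Summary

We have solved the $N$-photon resonance of the $\Gamma$-type system for large $N$, for any fixed dipole ratio, any fixed ratio of the coupling to the excitation energy, and any bounded $\omega_{32}/\omega_0$. The population obeys the Rabi law (29) at all times, and a tuned pulse inverts it up to $O(N^{-2})$ away from the suppressed resonances. The Rabi frequency is given by Eq. (27). It reduces to the Bessel formula when $Nr^2\ln N\to0$. It is smaller than that formula by a power of $N$ when $Nr^2$ is of order one, and exponentially smaller at a small fixed $r$.

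We have not derived a rate for the $o(1)$ term in Eq. (27). Equation (30) locates the exact resonance only to an accuracy much coarser than its width. Ionization, further levels and the spectrum of scattered light have not been considered.
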